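\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\arsinh}{arsinh}
\allowdisplaybreaks

\title{Large Deviations for the Area of Quantum Disks\\ via Bougerol's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principle of Fan and Tu for
the area of a weight-$W$ quantum disk with unit left boundary length, for
every $0<W<2$ and along arbitrary $\gamma\downarrow0$. When the weight is
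an integer multiple of $\gamma^2/2$, conformal welding and Bougerol's
identity give an elementary product formula for a truncated moment of a
Gaussian variable whose variance is proportional to the area. Positive and
negative moments of the area are read off from this formula. Their
asymptotics follow from Stirling's formula and optimization in one
variable, and they control both tails. We also recover the two limiting
transforms and the scalar equations for the rate function.
\end{abstract}

\tableofcontents

\section{Introduction}

Liouville quantum gravity with parameter $\gamma\in(0,2)$ assigns a random
area measure and a random boundary length to a planar domain. Two-pointed
quantum disks \cite{DMS,AHS} are the basic surfaces of finite area with two
marked boundary points. They are indexed by a weight, and gluing two disks
along a boundary arc produces a disk whose weight is the sum of the two.

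Fix $W\in(0,2)$. Take a disk of weight $W$, condition its left boundary arc
to have length one, leave the right arc free, and call its area $A_\gamma$.
Fan and Tu \cite{FT} proved that $A_\gamma$ satisfies a large deviation
principle (LDP) at speed $\gamma^{-2}$ as $\gamma\downarrow0$. They cut the
disk into blocks of weight $\gamma^2/2$ and derive one recursion for the
moments of the area and another for its Laplace transform. They then solve
a Hamilton--Jacobi equation for each recursion and prove convergence to
each solution by a separate argument.

We show that, for a suitable observable, the block recursion can be solved
exactly at fixed $\gamma$. The solution is a finite product. It yields the
moments of negative as well as positive order, so a single transform treats
both tails. No limiting differential equation, comparison function or
estimate on paths is needed.

\subsection{Relation to earlier work}

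The theorems below are due to Fan and Tu, apart from the extension of the
moment limit to negative orders. Our geometric inputs are among theirs.
They are the welding theorem and one-block law of Ang--Holden--Sun
\cite{AHS}, and the mating-of-trees variance of Ang--Remy--Sun \cite{ARS}.
We take from \cite{FT} the ideas of cutting into blocks, of viewing a block
in a strip, and of reaching general weights by welding and H\"older's
inequality. No result of \cite{FT} is assumed. A companion paper \cite{FT2}
studies the field of the unit-area disk in the same limit by Gaussian
methods.

The identity in law that solves the recursion is Bougerol's \cite{Bou}, and
we use the proof of Alili--Dufresne--Yor \cite{ADY}; see also
\cite[Section~3]{MY}. Vakeroudis and Yor \cite{Vak,VY} applied it to the
exit time of planar Brownian motion from a cone, and the one-block case of
our formula is a variant of their computation. The new step here is the
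iteration over many blocks. The shape of the answer was suggested by the
FZZ reflection coefficient \cite{FZZ}, established in \cite{ARSZ}, with one
boundary cosmological constant set to zero. That formula plays no part in
the proof.

\subsection{Main results}

Throughout, $\theta=\pi\gamma^2/4$ and $\alpha=\pi W/2$. Put
\[
 \Lambda_{\gamma,W}(q)=\gamma^2\log\E[A_\gamma^{q/\gamma^2}]\quad(q<2),
 \qquad
 \Psi_{\gamma,W}(s)=\gamma^2\log\E[e^{-sA_\gamma/\gamma^2}]\quad(s\ge0),
\]
and
\[
 a_*(W)=\frac{\pi W-\sin(\pi W)}{2\pi^2W^2}.
\]
Let $h$ be the positive real analytic function on $(-1,\infty)$ given by
$h(\cos\omega)=\omega/\sin\omega$ for $0<\omega<\pi$ and
$h(\cosh\omega)=\omega/\sinh\omega$ for $\omega>0$. For $C$ in the interval
$\mathcal C=\{C>-1:\ C\cos\alpha>-1\}$, write $h_C=h(C\cos\alpha)$ and
\begin{equation}\label{eq:parameters}
 q_C=W-\frac2\pi\,C\,h_C\sin\alpha,\qquad
 s_C=\frac4\pi(C^2-1)h_C^2,\qquad
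 a_C=-\frac{q_C}{s_C}.
\end{equation}
By Lemma~\ref{lem:parameter}, $q_C$ takes each value in $(-\infty,2)$ once,
and $s_C$ takes each value in $[0,\infty)$ once for $C\ge1$. The
singularity of $a_C$ at $C=1$ is removable, with $a_1=a_*(W)$.

\begin{theorem}[The limiting transforms]\label{thm:transforms}
As $\gamma\downarrow0$, $\Lambda_{\gamma,W}$ and $\Psi_{\gamma,W}$ converge
pointwise to finite functions $\Lambda_W$ and $\Psi_W$. The first is real
analytic on $(-\infty,2)$. The second is continuous on $[0,\infty)$ and
real analytic on $(0,\infty)$. Both vanish at zero, and
\begin{equation}\label{eq:derivatives}
 \Lambda_W'(q_C)=\log a_C\quad(C\in\mathcal C),\qquad
 \Psi_W'(s_C)=-a_C\quad(C\in\mathcal C,\ C>1).
\end{equation}
\end{theorem}

For $|C|<1$ and for $C>1$, respectively, these are the scalar formulas of
\cite[Sections~7.4 and~8.4]{FT}, where our $h_C$ and $-s_C/(4\pi)$ are
called $H(v)$ and $z$. Define
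\begin{equation}\label{eq:rate}
 I_W(a)=\sup_{q<2}\{q\log a-\Lambda_W(q)\}\quad(a>0),\qquad
 I_W(a)=+\infty\quad(a\le0).
\end{equation}

\begin{theorem}[Large deviations of the area]\label{thm:ldp}
The family $(A_\gamma)$ satisfies the LDP on $\R$ as $\gamma\downarrow0$,
with speed $\gamma^{-2}$ and good rate function $I_W$. The only zero of
$I_W$ is $a_*(W)$, so $A_\gamma\to a_*(W)$ in probability. Moreover,
\begin{equation}\label{eq:two-branches}
 I_W(a)=
 \begin{cases}
  \sup_{s\ge0}\{-sa-\Psi_W(s)\},&0<a<a_*(W),\\[1mm]
  \sup_{0\le q<2}\{q\log a-\Lambda_W(q)\},&a>a_*(W).
 \end{cases}
\end{equation}
\end{theorem}

Formula \eqref{eq:two-branches} is the definition of the rate function in
\cite{FT}. Thus the two theorems contain \cite[Theorems~1.1 and~1.2]{FT}.

\subsection{Solving the block recursion}

For a disk of area $A$, let $X$ be conditionally a centered Gaussian with
variance $2A\sin\theta$. Weld one block to the left of a disk made of $m$
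blocks. If $R$ is the length of the interface, then the Gaussian variable
of the welded disk is $X+RX'$, where $X$ and $X'$ belong to the two pieces,
and the law is weighted by $R^{-m}$. A function that is homogeneous of
degree $m$ absorbs this weight:
\[
 R^{-m}(X+RX'-k)_+^m=\Bigl(X'-\frac{k-X}{R}\Bigr)_+^m .
\]
For $k=\sinh u$, Bougerol's identity says that $(k-X)/R$ has the law of
$\sinh(u+\log R)$. Adding a block therefore acts as a convolution in $u$.
A residue computation then shows that, for $2M+1$ blocks,
\begin{equation}\label{eq:product}
 \E\bigl[(X-\sinh u)_+^{2M}\bigr]
 =\frac{\prod_{j=1}^M\bigl(\sinh^2u+\sin^2((2j-1)\theta)\bigr)}
       {1+e^{\pi u/\theta}},\qquad u\in\R .
\end{equation}
As a function of $k=\sinh u$, the even part of \eqref{eq:product} gives
the integer moments of $A$ up to order $M$, and its Mellin transform gives
the higher moments. The Taylor coefficients of its odd part give negative
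moments. All three expressions are sums or integrals of positive terms.

\subsection{Reading guide}

Section~\ref{sec:disks} states the geometric inputs and proves the
one-block identity. Section~\ref{sec:exact} proves \eqref{eq:product} and
the three moment formulas, and Section~\ref{sec:limit} takes their limit.
Section~\ref{sec:weights} passes from an odd number of blocks to arbitrary
weights. Section~\ref{sec:ldp} deduces the LDP and the Laplace limit.

\section{Quantum disks and the one-block identity}\label{sec:disks}

\subsection{Geometric inputs}

Let $n\ge1$ be real, with $n\theta<\pi$. Write $\mathcal M_n(x,y)$ for the
two-pointed quantum-disk measure of weight $n\gamma^2/2$, disintegrated at
left length $x$ and right length $y$ as in \cite{AHS}. Let $\PP_n$ be the
normalization of $\int_0^\infty\mathcal M_n(1,y)\dd y$, and let $A$ and $R$
be the area and the right length. Thus $A_\gamma$ is $A$ under
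$\PP_{2W/\gamma^2}$. We use the following published facts.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The measure $\int_0^\infty\mathcal M_n(x,y)\dd y$ has mass
$c_nx^{-n}$ with $0<c_n<\infty$. After normalization, its area and right
length have the law of $(x^2A,xR)$ under $\PP_n$
\cite[Lemmas~2.16 and~2.19]{AHS}. The joint law of the two lengths is
symmetric, because the field in \cite[Definition~2.1]{AHS} is invariant in
law under reflection in the midline of the strip.

\item\label{G2} If $n,m\ge1$ and $(n+m)\theta<\pi$, then
$\mathcal M_{n+m}(x,y)$ is a constant multiple, independent of $x$ and $y$,
of the image under conformal welding of
$\int_0^\infty\mathcal M_n(x,r)\times\mathcal M_m(r,y)\dd r$. The areas of
the two pieces add \cite[Theorem~2.2]{AHS}.

\item\label{G3} Under $\PP_1$, the density of $R$ is proportional to
$r^{\pi/\theta-1}(1+r^{\pi/\theta})^{-2}$. Given $R=r$, the variable
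$2A\sin\theta$ is distributed as the duration of a standard planar Brownian
excursion in the cone $\{0<\arg z<\theta\}$ from $1$ to $re^{i\theta}$.
This is \cite[Proposition~7.7]{AHS}, with the mating-of-trees variance
$2/\sin\theta$ of \cite[Theorem~1.3]{ARS}, after the linear change of
coordinates that makes the Brownian motion standard.
\end{enumerate}

\begin{lemma}[Welding]\label{lem:welding}
Let $n,m$ be as in \ref{G2}. Let $(A,R)$ and $(A',R')$ be independent, with
laws $\PP_n$ and $\PP_m$. Then $0<\E_n[R^{-m}]<\infty$, and for measurable
$F\ge0$,
\[
 \E_{n+m}[F(A,R)]=\frac{\E[R^{-m}F(A+R^2A',RR')]}{\E_n[R^{-m}]}.
\]
\end{lemma}

\begin{proof}
Take $x=1$ in \ref{G2} and integrate over $y$. By \ref{G1}, when the
interface has length $r$, the right piece has mass $c_mr^{-m}$ and its area
and right length are distributed as $(r^2A',rR')$. The total mass is finite
and positive by \ref{G1} for $n+m$.
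\end{proof}

\subsection{Bougerol's identity for one block}

Under each $\PP_n$, take an independent standard Gaussian $\mathcal N$ and
set
\[
 S=2A\sin\theta,\qquad X=\sqrt S\,\mathcal N.
\]

\begin{lemma}[One block]\label{lem:block}
We have
\begin{equation}\label{eq:logistic}
 \PP_1(\log R\le x)=\frac1{1+e^{-\pi x/\theta}},\qquad
 \E_1[R^\lambda]=\frac{\lambda\theta}{\sin(\lambda\theta)}
 \quad(|\lambda|\theta<\pi).
\end{equation}
Under $\PP_1$, for every $u\in\R$,
\begin{equation}\label{eq:bougerol}
 \frac{\sinh u-X}{R}\overset d=\sinh(u+\log R).
\end{equation}
\end{lemma}

\begin{proof}
By \ref{G3}, $R^{\pi/\theta}$ has density $(1+y)^{-2}$ on $(0,\infty)$.
Integration and the beta integral give \eqref{eq:logistic}.

Up to a constant, $(1+y)^{-2}$ is also the boundary Poisson kernel of the
upper half-plane from $1$ to $-y$. Applying $z\mapsto z^{\pi/\theta}$, we
see that $(S,R)$ is the duration and terminal modulus of an excursion in
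the cone that starts at $1$ and is conditioned only to end on the opposite
side. The logarithm maps this path to a time change of an excursion across
the strip $\R\times(0,\theta)$; see \cite[Chapter~5]{Law} for conformal
invariance of excursions. In the strip the conditioning involves only the
vertical coordinate. The horizontal coordinate is therefore a standard
Brownian motion $B$, independent of the crossing time $U$. Undoing the time
change gives
\[
 (S,R)\overset d=\Bigl(\int_0^Ue^{2B_t}\dd t,\ e^{B_U}\Bigr).
\]
Let $\beta$ be a further independent Brownian motion. Given $(B,U)$, the
integral $\int_0^Ue^{B_t}\dd\beta_t$ is a centered Gaussian with variance
$\int_0^Ue^{2B_t}\dd t$. So the left side of \eqref{eq:bougerol} has the
law of $Y_U$, where
\[
 Y_t=e^{-B_t}\Bigl(\sinh u-\int_0^te^{B_v}\dd\beta_v\Bigr),\qquad
 \dd Y_t=-Y_t\dd B_t-\dd\beta_t+\tfrac12Y_t\dd t .
\]
By It\^o's formula, $\arsinh Y_t$ has no drift and has quadratic variation
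$t$. It is thus a Brownian motion started at $u$ and independent of $U$.
Hence $\arsinh Y_U$ has the law of $u+B_U$.
\end{proof}

\section{Exact moment formulas}\label{sec:exact}

\subsection{The product formula}

For integers $m\ge1$ define the meromorphic function
\[
 g_m(u)=\frac{\prod_{j=1}^{m-1}\sinh\bigl(u+i(m-2j)\theta\bigr)}
             {e^{\pi u/\theta}-(-1)^m}.
\]
We read $(x)_+^0$ as the indicator of $x>0$.

\begin{proposition}[Truncated moments]\label{prop:product}
If $m\theta<\pi$, then $\E_m[(X-\sinh u)_+^{m-1}]=g_m(u)$ for all $u\in\R$.
\end{proposition}

\begin{proof}
For $m=1$, Lemma~\ref{lem:block} gives
$\PP_1(X>\sinh u)=\PP_1(u+\log R<0)=g_1(u)$.

Assume the claim for $m$, and let $(m+1)\theta<\pi$. Take $(X,R)$ under
$\PP_1$ and an independent $X'$ under $\PP_m$. Given the areas and lengths,
$X+RX'$ is a centered Gaussian with variance $S+R^2S'$. By
Lemmas~\ref{lem:welding} and~\ref{lem:block},
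\begin{align}
 \E_{m+1}[(X-\sinh u)_+^m]
 &=\frac{\sin(m\theta)}{m\theta}\,
   \E\bigl[R^{-m}(X+RX'-\sinh u)_+^m\bigr]\notag\\
 &=\frac{\sin(m\theta)}{m\theta}\,
   \E\bigl[(X'-\sinh(u+\log R))_+^m\bigr]\notag\\
 &=\frac{\sin(m\theta)}{\theta}\int_\R
   \frac{g_m(u+x)\cosh(u+x)}{1+e^{-\pi x/\theta}}\dd x .
 \label{eq:convolution}
\end{align}
The last step uses $(X'-y)_+^m=m\int_y^\infty(X'-k)_+^{m-1}\dd k$, the
substitution $k=\sinh(u+x)$, and the distribution function in
\eqref{eq:logistic}.

It remains to show that \eqref{eq:convolution} equals $g_{m+1}(u)$. The
definition gives $g_{m+1}(u\pm i\theta)=-g_m(u)\sinh(u\pm im\theta)$, and so
\begin{equation}\label{eq:shift}
 g_{m+1}(u-i\theta)-g_{m+1}(u+i\theta)=2i\sin(m\theta)\,g_m(u)\cosh u .
\end{equation}
The denominator of $g_{m+1}$ has simple zeros at $il\theta$ for
$l\equiv m+1\pmod2$, and the numerator cancels those with $|l|\le m-1$.
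Hence $g_{m+1}$ has no pole in $|\operatorname{Im}z|\le\theta$. In this
strip the function
\[
 z\longmapsto\frac{g_{m+1}(u+z)}{1-e^{-\pi z/\theta}}
\]
is $O(e^{(m-\pi/\theta)|\operatorname{Re}z|})$ at both ends. Its only pole
is at zero, with residue $\theta g_{m+1}(u)/\pi$. Integrating around the
strip gives
\[
 2i\theta\,g_{m+1}(u)=\int_\R
 \frac{g_{m+1}(u+x-i\theta)-g_{m+1}(u+x+i\theta)}{1+e^{-\pi x/\theta}}\dd x .
\]
Inserting \eqref{eq:shift} completes the induction.
\end{proof}

\subsection{Three ranges of moments}

Let $N=2M+1\ge3$ be odd, with $N\theta<\pi$. Put
\[
 x_j=\sin((2j-1)\theta),\qquad x_*=\max_{1\le j\le M}x_j,\qquad
 \Pi(\tau)=\prod_{j=1}^M(1+\tau x_j^2).
\]
Since $\sinh(u+ix)\sinh(u-ix)=\sinh^2u+\sin^2x$,
Proposition~\ref{prop:product} for $m=N$ is \eqref{eq:product}. We write it
as
\begin{equation}\label{eq:G}
 G(k):=\E_N[(X-k)_+^{2M}]
 =\frac{k^{2M}\Pi(k^{-2})}{1+e^{(\pi/\theta)\arsinh k}} .
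\end{equation}

The negative moments will involve
$T(z)=\tan\bigl(\frac\pi{2\theta}\arcsin z\bigr)$. Recall the Herglotz
representation \cite[Chapter~II]{Don}: a holomorphic map of the upper
half-plane into itself has the form
\[
 c_0+c_1z+\int_\R\Bigl(\frac1{x-z}-\frac x{1+x^2}\Bigr)\nu(\mathrm dx),
 \qquad c_0\in\R,\quad c_1\ge0,
\]
for a unique positive measure $\nu$. This measure gives no mass to open
intervals across which the map continues analytically with real values.
Pointwise convergence of such maps implies vague convergence of their
measures.

Both $\arcsin$ and $\tan$ map the upper half-plane into itself, so this
applies to $T$. Moreover, $T$ is odd and real analytic near zero, and
$T(iy)$ is bounded, so $c_1=0$ and $\nu$ is symmetric. Therefore
\begin{equation}\label{eq:herglotz}
 T(z)=\int_0^\infty\frac{2z}{x^2-z^2}\,\nu(\mathrm dx),\qquad
 \int_0^\infty x^{-2}\,\nu(\mathrm dx)=\frac{T'(0)}2=\frac\pi{4\theta}.
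\end{equation}
On $[0,1)$, $\nu$ is carried by the poles of $T$, which are the points
$\sin((2j-1)\theta)$ with $j\ge1$ and $(2j-1)\theta<\pi/2$. As
$\theta\downarrow0$, $T\to i$ pointwise in the upper half-plane, so $\nu$
converges vaguely to $\mathrm dx/\pi$.

Write $[z^j]F$ for the $j$th Taylor coefficient of $F$ at zero, and set
$\mu(p)=(\sin\theta)^p\,\E_N[A^p]$.

\begin{proposition}[Moments of the area]\label{prop:moments}
The following identities hold:
\begin{align}
 \mu(p)&=\frac{\Gamma(p+1)\Gamma(N-2p)}{\Gamma(N)}\,[\tau^p]\Pi,
 &&p=0,1,\dots,M,\label{eq:middle}\\
 \mu(p)&=\frac{2\,\Gamma(p+1)}{\Gamma(2p-N+1)\Gamma(N)}
   \int_0^\infty k^{2p-N}G(k)\dd k,
 &&p>M,\label{eq:high}\\
 \mu(p)&=\frac{2\pi\,\Gamma(N-2p)}{\Gamma(-p)\Gamma(N)}
   \int_{(x_*,\infty)}\Pi(-x^{-2})\,x^{2p-1}\,\nu(\mathrm dx),
 &&p=-\tfrac12,-\tfrac32,\dots\label{eq:negative}
\end{align}
\end{proposition}

\begin{proof}
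For $p\ge0$, the Gaussian moments and the duplication formula give
\[
 \E_N|X|^{2p}=\frac{\Gamma(2p+1)}{\Gamma(p+1)}\,\mu(p).
\]
As $X$ is symmetric,
$\E_N[(X-k)^{2M}]=G(k)+G(-k)=k^{2M}\Pi(k^{-2})$. Comparing coefficients of
$k^{2M-2p}$ proves \eqref{eq:middle}. For $p>M$, Tonelli's theorem and the
beta integral give
\[
 \int_0^\infty k^{2p-N}G(k)\dd k
 =\frac{\Gamma(2p-N+1)\Gamma(N)}{\Gamma(2p+1)}\cdot\frac12\E_N|X|^{2p},
\]
which is \eqref{eq:high}.

Now let $p=-r-\frac12$ with $r\ge0$ an integer. Differentiating the
definition of $G$ a total of $N$ times gives the density of $X$:
\[
 -\frac{G^{(N)}(k)}{\Gamma(N)}
 =\E_N\bigl[(2\pi S)^{-1/2}e^{-k^2/(2S)}\bigr],\qquad k\ne0 .
\]
The left side is analytic near zero by \eqref{eq:G}, and it is even.
Differentiate both sides $r$ times in the variable $k^2$, and let $k\to0$,
using monotone convergence on the right. Since $\E_N[S^p]=2^p\mu(p)$ and
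$\Gamma(-p)=\sqrt\pi\,(2r)!/(4^rr!)$, this yields
\begin{equation}\label{eq:coefficient}
 \frac{\Gamma(N-2p)}{(2r)!\,\Gamma(N)}\,\bigl|[k^{N+2r}]G\bigr|
 =\frac{\mu(p)}{2^{2r+1}\sqrt\pi\,r!}
 =\frac{\Gamma(-p)\,\mu(p)}{2\pi\,(2r)!}.
\end{equation}
Put $Q(z)=\prod_{j=1}^M(x_j^2-z^2)$. By \eqref{eq:G},
$G(iz)=\frac12Q(z)(1-iT(z))$. By \eqref{eq:herglotz},
$[z^l]T=2\int_0^\infty x^{-l-1}\nu(\mathrm dx)$ for odd $l\ge1$. As $Q$ is
even and has degree $2M<N+2r$, we get
\[
 \bigl|[k^{N+2r}]G\bigr|
 =\Bigl|\int_0^\infty Q(x)\,x^{-N-2r-1}\,\nu(\mathrm dx)\Bigr|
 =\Bigl|\int_0^\infty\Pi(-x^{-2})\,x^{2p-1}\,\nu(\mathrm dx)\Bigr| .
\]
A pole $\sin((2j-1)\theta)$ of $T$ in $(0,1)$ is a zero of the integrand if
$j\le M$, and it exceeds $x_*$ if $j>M$. Thus the integrand vanishes
$\nu$-almost everywhere on $(0,x_*]$. It is positive on $(x_*,\infty)$, so
\eqref{eq:negative} follows from \eqref{eq:coefficient}.
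\end{proof}

\section{Convergence of the moments}\label{sec:limit}

\subsection{The scalar parameter}

We first express \eqref{eq:parameters} in the variable $\tau$ of the
product $\Pi$. Let $\sigma(w)=\sin^2(\pi w/2)$ and
$\sigma_*=\max_{[0,W]}\sigma$. For $C\in\mathcal C\setminus\{0\}$ put
$\tau_C=(1-C^2)/(C^2\sin^2\alpha)$. Directly from \eqref{eq:parameters},
\begin{equation}\label{eq:s-tau}
 s_C=-\pi\tau_C(W-q_C)^2 .
\end{equation}

\begin{lemma}[Ranges of the parameters]\label{lem:parameter}
We have
\begin{equation}\label{eq:q-tau}
 q_C=W-\int_0^W\frac{\mathrm dw}{1+\tau_C\sigma(w)}\quad(C>0),\qquad
 q_C=W+\int_W^2\frac{\mathrm dw}{1+\tau_C\sigma(w)}\quad(C<0).
\end{equation}
The map $C\mapsto q_C$ has negative derivative and range $(-\infty,2)$. For
$C\ge1$, the map $C\mapsto s_C$ has positive derivative and range
$[0,\infty)$. The function $a_C$ extends to a positive real analytic
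function on $\mathcal C$ with range $(0,\infty)$, and $a_1=a_*(W)$.
\end{lemma}

\begin{proof}
For $0<C<1$ set $\omega=\arccos(C\cos\alpha)$ and
$c=\sqrt{1+\tau_C}=\sin\omega/(C\sin\alpha)$. The substitution
$\cot x=c\cot y$ gives
\[
 \int_0^\alpha\frac{\mathrm dx}{1+\tau_C\sin^2x}
 =\int_0^\omega\frac{\mathrm dy}c=C\,h_C\sin\alpha .
\]
This is the first identity in \eqref{eq:q-tau}. Replacing $(\alpha,C)$ by
$(\pi-\alpha,-C)$ gives the second. As $C$ increases through
$\mathcal C\cap(0,\infty)$, $\tau_C$ decreases from $\infty$ to
$-1/\sigma_*$, so the first identity holds on this whole interval by
analyticity. Its integral diverges as $\tau_C\downarrow-1/\sigma_*$,
because $\sigma$ is Lipschitz. On $(-1,0)$, $\tau_C$ increases from $0$ to
$\infty$.

The claims about $q_C$ now follow from \eqref{eq:q-tau}, together with the
value $-\sin\alpha$ of its derivative at $C=0$. For $C\ge1$, both $-\tau_C$
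and $W-q_C$ have positive derivative, so \eqref{eq:s-tau} gives the claims
about $s_C$. For $C>0$, \eqref{eq:s-tau} and \eqref{eq:q-tau} give
\[
 a_C=\frac1{\pi(W-q_C)^2}\int_0^W\frac{\sigma(w)\dd w}{1+\tau_C\sigma(w)}
 \le\frac1{\pi(W-q_C)} .
\]
This expression is positive and analytic, equals $a_*(W)$ at $C=1$, and
tends to zero as $q_C\to-\infty$. For $C\le0$ we have $q_C>0>s_C$. Finally,
$s_C\to0$ and $q_C\to2$ as $C\downarrow-1$, so $a_C\to\infty$.
\end{proof}

We may therefore define a real analytic function $\Lambda_W$ on
$(-\infty,2)$ by $\Lambda_W(0)=0$ and $\Lambda_W'(q_C)=\log a_C$.

\subsection{An odd number of blocks}

\begin{proposition}[Moment limit for odd block numbers]\label{prop:odd}
Let $N=N(\gamma)$ be odd integers with $N\gamma^2/2\to W$. Then
$\gamma^2\log\E_N[A^{q/\gamma^2}]\to\Lambda_W(q)$ for every $q<2$.
\end{proposition}

\begin{proof}
First fix $q=q_C\notin\{0,W\}$. Since
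$x_j^2=\sigma((j-\frac12)\gamma^2)$, a Riemann sum gives
\[
 \gamma^2\log\Pi(\tau)-q\log|\tau|\longrightarrow
 \varphi_q(\tau):=\int_0^W\log(1+\tau\sigma(w))\dd w-q\log|\tau|,
\]
locally uniformly on $(-1/\sigma_*,\infty)\setminus\{0\}$. We have
\begin{equation}\label{eq:critical}
 \tau\varphi_q'(\tau)=W-q-\int_0^W\frac{\mathrm dw}{1+\tau\sigma(w)} .
\end{equation}
By \eqref{eq:q-tau}, $\tau_C$ is a critical point of $\varphi_q$ when
$q<W$. Let $J(p)$ denote the coefficient or integral on the right of
\eqref{eq:middle}--\eqref{eq:negative}. In each range we find orders
$p=p(\gamma)$ with $\gamma^2p\to q$ for which $\gamma^2\log J(p)$ has a
limit $\Phi(q)$.

\medskip\noindent\emph{Step 1: $0<q<W$.}
Here $\tau_C>0$. The numbers $\tau_C^p[\tau^p]\Pi/\Pi(\tau_C)$,
$0\le p\le M$, form the distribution of a sum of independent Bernoulli
variables with means $\tau_Cx_j^2/(1+\tau_Cx_j^2)$; this classical device
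appears in \cite{Har}. By \eqref{eq:q-tau}, $\gamma^2$ times the mean of
the sum tends to $q$. The variance is at most $M/4$. By Chebyshev's
inequality, some integer $p$ within $\sqrt M$ of the mean has probability
at least $1/(2M+2)$. For this $p$ we get $\gamma^2p\to q$ and
$\Phi(q)=\varphi_q(\tau_C)$.

\medskip\noindent\emph{Step 2: $W<q<2$.}
Take $p=q/\gamma^2$. The integrand in \eqref{eq:high} is
$k^{2p-1}\Pi(k^{-2})/(1+e^{(\pi/\theta)\arsinh k})$. With $\tau=k^{-2}$,
$\gamma^2$ times its logarithm converges locally uniformly on $(0,\infty)$
to
\[
 \widetilde\varphi_q(\tau)=\varphi_q(\tau)-4\arsinh(\tau^{-1/2}).
\]
Using \eqref{eq:critical} and
$\int_0^2(1+\tau\sigma(w))^{-1}\dd w=2/\sqrt{1+\tau}$, we find
\[
 \tau\widetilde\varphi_q'(\tau)
 =W-q+\int_W^2\frac{\mathrm dw}{1+\tau\sigma(w)} .
\]
This decreases in $\tau$ and vanishes at $\tau_C$, so $\tau_C$ maximizes
$\widetilde\varphi_q$. For $k\le1$ the integrand is at most $k^{2p-N}$,
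since $G(k)\le G(0)\le1$. For $k\ge1$ it is at most $k^{2p-1-\pi/\theta}$,
since $\Pi(k^{-2})\le2^M$ and $e^{\arsinh k}\ge2k$. The two exponents are
asymptotic to $2(q-W)/\gamma^2>0$ and $2(q-2)/\gamma^2<0$. Hence the
integral outside a large fixed compact subset of $(0,\infty)$ is
negligible, and Laplace's method gives
$\Phi(q)=\widetilde\varphi_q(\tau_C)$.

\medskip\noindent\emph{Step 3: $q<0$.}
Here $-1/\sigma_*<\tau_C<0$. Take $p=-r-\frac12$ with
$r=\lfloor|q|/\gamma^2\rfloor$. In \eqref{eq:negative}, the function
$\Pi(\tau)|\tau|^r$ with $\tau=-x^{-2}$ is integrated against
$x^{-2}\nu(\mathrm dx)$. The functions
$\gamma^2\log(\Pi(\tau)|\tau|^r)$ are concave on $(-x_*^{-2},0)$. They
converge locally uniformly on $(-1/\sigma_*,0)$ to the strictly concave
function $\varphi_q$, which is maximal at $\tau_C$. By concavity, their
suprema converge to $\varphi_q(\tau_C)$. The measure $x^{-2}\nu(\mathrm dx)$
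has total mass $\pi/(4\theta)=\gamma^{-2}$ on $(0,\infty)$. By vague
convergence, its mass on each fixed open interval stays bounded away from
zero. These two facts give the upper and lower bounds in
$\Phi(q)=\varphi_q(\tau_C)$.

\medskip\noindent\emph{Step 4: Identifying the limit.}
In every range, $\Phi(q)$ is a critical value attained at $\tau_C$, which
depends smoothly on $q$. Hence $\Phi'(q)=-\log|\tau_C|$. The function
$\ell(x)=x\log|x|-x$ is odd. By Stirling's formula, all three gamma
prefactors in Proposition~\ref{prop:moments} therefore have logarithm
$\ell(p)+\ell(N-2p)-\ell(N)+O(\log N)$. Now
\[
 \ell(p)+\ell(N-2p)-\ell(N)-p\log\theta
 =p\log\frac{|p|}{N^2\theta}+p+(N-2p)\log\frac{|N-2p|}N .
\]
Thus $\gamma^2\log\E_N[A^p]\to L(q)+\Phi(q)$, where
\[
 L(q)=q\log\frac{|q|}{\pi W^2}+q+2(W-q)\log\frac{|W-q|}W .
\]
By \eqref{eq:s-tau},
\begin{equation}\label{eq:slope}
 L'(q)+\Phi'(q)=\log\frac{q}{\pi\tau_C(W-q)^2}=\log a_C .
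\end{equation}

The functions $q\mapsto\gamma^2\log\E_N[A^{q/\gamma^2}]$ are convex and
vanish at zero. For each $q<2$ other than $0$ and $W$, we have shown that
their values converge at points tending to $q$. By convexity they are then
uniformly bounded, and hence uniformly Lipschitz, on each compact subset of
$(-\infty,2)$ for small $\gamma$. So they converge on all of $(-\infty,2)$
to a continuous function that vanishes at zero and equals $L+\Phi$ away
from $0$ and $W$. By \eqref{eq:slope}, this function is $\Lambda_W$.
\end{proof}

\section{From odd block numbers to arbitrary weights}\label{sec:weights}

We use the strategy of \cite[Section~9]{FT}. Welding a disk onto the right
side increases the area, and it reweights the law by a bounded power of
$R$. In the next two lemmas, $n=n(\gamma)$ is real and $n\gamma^2/2\to W$.

\begin{lemma}[Moments of the right length]\label{lem:boundary}
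For each fixed $\lambda\in\R$, $\E_n[R^\lambda]$ stays bounded as
$\gamma\downarrow0$.
\end{lemma}

\begin{proof}
For an integer $N$ with $N\gamma^2/2\to W$, Lemma~\ref{lem:welding} gives
by induction
\[
 \E_N[R^\lambda]=\prod_{j=0}^{N-1}\frac{\E_1[R^{\lambda-j}]}{\E_1[R^{-j}]} .
\]
Since $N\theta\to\alpha<\pi$, \eqref{eq:logistic} shows that each factor is
$1+O(\theta)$, uniformly in $j$. The product is therefore bounded.

In general, choose $m\in[1,2)$ so that $N=n+m$ is an integer. If $\rho$ is
the density of $R$ under $\PP_m$, then by \ref{G1} the two lengths have the
symmetric joint density $c_mx^{-m-1}\rho(y/x)$. It follows that
$\E_m[R^\lambda]=\E_m[R^{m-1-\lambda}]$. So $\lambda\mapsto\E_m[R^\lambda]$
is convex, is symmetric about $(m-1)/2\in[0,\frac12)$, and equals one at
zero. It is thus at least one for $|\lambda|\ge1$.

Let $\widehat\E$ be expectation under $\PP_n$ weighted by
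$R^{-m}/\E_n[R^{-m}]$. Lemma~\ref{lem:welding} gives
$\E_N[R^\lambda]=\widehat\E[R^\lambda]\,\E_m[R^\lambda]$. Hence
$\widehat\E[R^\lambda]\le\E_N[R^\lambda]$ for $|\lambda|\ge1$, and
$\widehat\E[R^\lambda]$ is bounded uniformly for $\lambda$ in compact sets.
Finally, by Jensen's inequality,
\[
 \E_n[R^\lambda]=\frac{\widehat\E[R^{\lambda+m}]}{\widehat\E[R^m]}
 \le\widehat\E[R^{\lambda+m}]\,\widehat\E[R^{-m}].\qedhere
\]
\end{proof}

\begin{lemma}[Nearby weights]\label{lem:nearby}
For each $b>1$ there is $K<\infty$ such that, for small $\gamma$ and all
$m\in[1,3]$,
\[
 \E_n[A^p]\le K\,\E_{n+m}[A^{bp}]^{1/b}\quad(p>0),\qquad
 \E_{n+m}[A^p]\le K\,\E_n[A^{bp}]^{1/b}\quad(p<0).
\]
\end{lemma}

\begin{proof}
Let $D=R^{-m}/\E_n[R^{-m}]$. By Lemma~\ref{lem:boundary} and Jensen's
inequality, every fixed moment of $D$ and of $1/D$ under $\PP_n$ is
bounded, uniformly in $m$. Lemma~\ref{lem:welding} gives
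$\E_n[DA^p]\le\E_{n+m}[A^p]$ for $p>0$, and the reverse inequality for
$p<0$. Combine these with the two H\"older inequalities
\[
 \E_n[A^p]\le\E_n[DA^{bp}]^{1/b}\,\E_n[D^{-1/(b-1)}]^{1-1/b},\qquad
 \E_n[DA^p]\le\E_n[A^{bp}]^{1/b}\,\E_n[D^{b/(b-1)}]^{1-1/b}.\qedhere
\]
\end{proof}

\begin{proposition}[Moment limit for all $\gamma$]\label{prop:all}
For every $q<2$, $\Lambda_{\gamma,W}(q)\to\Lambda_W(q)$ as
$\gamma\downarrow0$.
\end{proposition}

\begin{proof}
Put $n=2W/\gamma^2$. Choose odd integers $N_-$ and $N_+$ such that $n-N_-$
and $N_+-n$ lie in $[1,3]$. For $q>0$ and $b>1$ with $bq<2$,
Lemma~\ref{lem:nearby} gives
\[
 K^{-b}\,\E_{N_-}[A^{q/(b\gamma^2)}]^{b}
 \le\E_n[A^{q/\gamma^2}]
 \le K\,\E_{N_+}[A^{bq/\gamma^2}]^{1/b}.
\]
For $q<0$ the same holds with $N_-$ and $N_+$ exchanged. By
Proposition~\ref{prop:odd}, all limit points of $\Lambda_{\gamma,W}(q)$ lie
between $b\Lambda_W(q/b)$ and $\Lambda_W(bq)/b$. Let $b\downarrow1$. The
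case $q=0$ is trivial.
\end{proof}

\section{From moment convergence to the LDP}\label{sec:ldp}

\begin{proof}[Proof of Theorems~\ref{thm:transforms} and~\ref{thm:ldp}]
Proposition~\ref{prop:all} proves the statements about $\Lambda_W$. As a
limit of convex functions, $\Lambda_W$ is convex. Its derivative is
analytic and has range $\R$ by Lemma~\ref{lem:parameter}, so it is a
strictly increasing bijection from $(-\infty,2)$ onto $\R$. Consequently
$\Lambda^*(y)=\sup_{q<2}\{qy-\Lambda_W(q)\}$ is finite, convex and
differentiable, and its derivative is the inverse of $\Lambda_W'$. It tends
to infinity at both ends and vanishes only at
$\Lambda_W'(0)=\log a_*(W)$.

\medskip\noindent\emph{The LDP.}
We apply the G\"artner--Ellis argument \cite[Section~2.3]{DZ} to
$Y_\gamma=\log A_\gamma$, and recall it in this simple case. Let
$y=\Lambda_W'(q)$. Markov's inequality gives
$\limsup\gamma^2\log\PP(Y_\gamma\ge y)\le-\Lambda^*(y)$ if $q\ge0$, and the
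same bound for $\PP(Y_\gamma\le y)$ if $q\le0$. Covering a closed set by at
most two such half-lines gives the LDP upper bound. Under the law tilted by
$e^{qY_\gamma/\gamma^2}$, the limiting transform is
$\Lambda_W(q+\cdot)-\Lambda_W(q)$. The same Markov bounds then show that
$Y_\gamma\to y$ in probability under that law. Undoing the tilt on
$\{|Y_\gamma-y|<\delta\}$ gives
\[
 \liminf_{\gamma\downarrow0}\gamma^2\log\PP(|Y_\gamma-y|<\delta)
 \ge-\Lambda^*(y)-|q|\delta ,
\]
and hence the LDP lower bound. So $Y_\gamma$ satisfies the LDP with good
rate function $\Lambda^*$.

The contraction principle \cite[Theorem~4.2.1]{DZ} for $y\mapsto e^y$ now
gives the LDP for $A_\gamma$ with the good rate function \eqref{eq:rate}.
Its only zero is $a_*(W)$, which implies convergence in probability. For
$a>a_*(W)$ the maximizing $q$ is positive, which is the second line of
\eqref{eq:two-branches}.

\medskip\noindent\emph{The Laplace transform.}
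For $s\ge0$, the function $a\mapsto-s\max(a,0)$ is continuous and bounded
above. Varadhan's lemma \cite[Theorem~4.3.1]{DZ} therefore gives
\begin{equation}\label{eq:varadhan}
 \Psi_{\gamma,W}(s)\longrightarrow\Psi_W(s):=\sup_{a>0}\{-sa-I_W(a)\}.
\end{equation}
The supremum may be restricted to $a\le a_*(W)$, where $a=a_C$ with
$C\ge1$. Since $I_W(a)=\Lambda^*(\log a)$,
\begin{equation}\label{eq:rate-slope}
 I_W'(a_C)=q_C/a_C=-s_C .
\end{equation}
For $C\ge1$, $a_C$ decreases and $s_C$ increases, so $I_W$ is convex on
$(0,a_*(W)]$. Thus the supremum in \eqref{eq:varadhan} for $s=s_C$ is
attained at $a_C$:
\begin{equation}\label{eq:duality}
 \Psi_W(s_C)=-s_Ca_C-I_W(a_C),\qquad C\ge1 .
\end{equation}
This shows that $\Psi_W$ is continuous on $[0,\infty)$ and that
$\Psi_W(0)=0$. Differentiating in $C$ and using \eqref{eq:rate-slope} gives
$\Psi_W'(s_C)=-a_C$, so $\Psi_W$ is real analytic on $(0,\infty)$ by
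Lemma~\ref{lem:parameter}. Finally, \eqref{eq:varadhan} gives
$I_W(a)\ge-sa-\Psi_W(s)$ for all $s\ge0$. By \eqref{eq:duality}, equality
holds for $(a,s)=(a_C,s_C)$. This is the first line of
\eqref{eq:two-branches}.
\end{proof}

\subsection{The case \texorpdfstring{$W=1$}{W=1}}

Here $h_C=\pi/2$, so $q_C=1-C$ and $a_C=1/(\pi(1+C))$. By
\eqref{eq:rate-slope}, $I_1'(a)=2/a-1/(\pi a^2)$. Integrating from
$a_*(1)=1/(2\pi)$ recovers the formula of \cite{FT}:
\[
 I_1(a)=2\log(2\pi a)-2+\frac1{\pi a},\qquad a>0 .
\]

\end{document}
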